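# Reputational Bargaining with Two-Sided Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract:** A buyer with a private value and a seller with a private cost negotiate a price. Gains from trade are common knowledge, and each player may be committed to his or her first demand. I determine when the Coase conjecture holds as the probability of commitment vanishes. Immediate trade at the midpoint between the lowest value and the highest cost is always a limit of equilibrium outcomes, and it is the only efficient one. It is the only limit, for all priors, if the gap between these two types exceeds the range of the first mover's types plus twice the range of the second mover's. This threshold is sharp. Below it, priors arbitrarily close to complete information can produce substantial delay. No equilibrium refinement is used.

## 1 Introduction

Suppose a manufacturer negotiates with a supplier over a component. The manufacturer does not know what it costs to make, and the supplier does not know what it is worth. Both know that it is worth more than it costs. Will they agree at once, and at what price?

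When only one side has private information, the *Coase conjecture* gives an answer: agreement is immediate, on the terms that the toughest informed type would obtain (Gul, Sonnenschein and Wilson 1986). When both sides do, every offer is a signal, and predictions have rested on restrictions on beliefs or strategies (Cramton 1984, Cho 1990). The reputational model of Abreu and Gul (2000) avoids such restrictions, because commitment types put every offer on the equilibrium path. To my knowledge, however, the choice of price demands in that model has been analyzed only with private payoff information on at most one side, and with the uninformed player moving first.

I allow arbitrary finite sets of values and costs. The buyer names a price, the seller accepts or names a higher one, and a war of attrition follows. Let $d>0$ be the *gap* between the lowest value and the highest cost, and let $\Delta_b$ and $\Delta_s$ be the ranges of values and costs. Call immediate trade at the midpoint of the gap the *Coasean outcome*.

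Theorem 1 shows that, for all priors, the Coasean outcome is a limit of equilibrium outcomes and is the only efficient limit. Theorem 2 shows that it is the only limit when either side's type is known, or when
$$2\Delta_s+\Delta_b<d \tag{1.1}$$
and prices are finely divisible. Theorems 3 and 4 show that the conjecture is false in general. Under Theorem 3, an arbitrarily small doubt about the buyer's value turns a game with only the Coasean limit into one that also has a limit with long delays. Under Theorem 4, inefficient limits exist for suitable priors whenever (1.1) is strictly reversed and both sides have private information.

The main idea comes from Pei and Vairo (2022). A seller whose cost exceeds the buyer's offer never concedes, so he behaves like a commitment type. He gains from raising his demand, because the delay needed to deter lower-cost imitators hurts him less than it hurts them. I call this *escalation*. When the buyer's value is known, escalation takes nearly all of her surplus, so she avoids offers below the highest cost. When her value is private, escalation can carry the seller past the lowest value. Both sides then have rational types who never concede, and delay no longer vanishes with the probability of commitment.

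Section 2 presents the model, Section 3 the results, and Section 4 the opposite order of moves. Section 5 lists what remains open. Proofs are in the appendices.

**Bargaining & Reputations:** Abreu, Pearce and Stacchetti (2015) study one-sided uncertainty about a discount rate. Fanning (2023) studies a buyer with a private value and outside option who faces an uninformed first mover. Part 1 of my Theorem 2 is a version of his Coasean result without outside options, and I do not claim it as new.

Pei and Vairo (2022) obtain delay with a privately informed seller, an uninformed first mover, and a commitment type who demands exactly the entire surplus. My assumptions exclude such a type. Theorem 3 shows that two-sided uncertainty restores their outcome without it, and (1.1) reduces to their threshold as $\Delta_b\to0$. My Lemma 3 builds on their argument, and Lemma 8 adapts their Lemma 1. The equilibrium behind Theorem 4 has no counterpart in their paper, since in it the lowest-cost seller trades with delay.

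**Two-Sided Uncertainty:** Wars of attrition with private information on both sides and *fixed* stakes are studied by Fudenberg and Tirole (1986), Ponsatí and Sákovics (1995), and Li (2023). Lemma 1 is a finite-type version of their analysis. Pęski (2019) allows two-sided uncertainty about preferences over a heterogeneous pie when positions are fixed, and solves for the choice of menus when one player's preferences are known. Cho (1990) obtains the Coase property in the gap case for a class of separating equilibria in which only the seller makes offers. Here both players choose demands, and Theorems 1 and 2 cover all equilibria.

## 2 The Baseline Model

The buyer (she) has a value $v\in V$ and the seller (he) has a cost $\theta\in\Theta$, where $V,\Theta\subset(0,1)$ are finite. Values and costs are independent and private, with full-support priors $g$ and $f$. Write $\underline v,\bar v,\underline\theta,\bar\theta$ for the extreme types, and let
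$$d=\underline v-\bar\theta>0,\qquad \Delta_b=\bar v-\underline v,\qquad \Delta_s=\bar\theta-\underline\theta .$$

Prices lie in $P=\{0,\nu,2\nu,\dots\}\cap[0,1]$. At time zero the buyer offers $p\in P$. The seller accepts, or demands $q\in P$ with $q>p$. After a demand, either player can concede at any time $t\ge0$, and trade then occurs at the opponent's price. Simultaneous concessions lead to the average price. Trade at time $\tau$ and price $x$ gives payoffs $e^{-\tau}(v-x)$ and $e^{-\tau}(x-\theta)$, so the common discount rate is normalized to one. Perpetual disagreement gives zero.

Independently of everything else, each player is *committed* with probability $\varepsilon$ and is otherwise rational. A committed player's price is drawn from a fixed full-support distribution on $P$. She or he names that price, accepts any price at least as good, and never concedes. The results hold for all such distributions.

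The grid size $\nu$ is *admissible* if $\nu<d^2/20$ and no value, no cost, and no sum of a value and a cost is a multiple of $\nu$. The second requirement excludes countably many $\nu$. I assume admissibility throughout. Let $\lfloor x\rfloor$ be the largest multiple of $\nu$ not exceeding $x$. Let $p^*$ and $\bar p$ be the grid prices nearest to $(\bar\theta+\underline v)/2$ and $(\bar\theta+\bar v)/2$.

An *equilibrium* is a Bayesian Nash equilibrium. Its *outcome* is the joint distribution of $e^{-\tau}$ and the price, for each pair of rational types. A *limit outcome* is a weak limit of equilibrium outcomes along some sequence $\varepsilon\to0$, with all other primitives fixed. It is *efficient* if every pair of types trades at time zero. It is *Coasean* if, in addition, the price is $p^*$.

### 2.1 Discussion of the Modeling Assumptions

Commitment types make every offer, every demand and every refusal to concede possible. Bayes' rule therefore determines all beliefs about the opponent, and there are no off-path beliefs to choose.

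Admissibility rules out ties. No player is ever indifferent between conceding and never trading, so the inefficiencies below do not depend on such indifference.

As in the one-sided literature, each player names one price and can then only concede. I take this protocol as given and do not derive it from a discrete-time game.

## 3 Analysis & Results

### 3.1 Benchmark: Demands Are Fixed

Fix $p<q$ and the posteriors that they induce. Call a buyer type $v>q$, or a seller type $\theta<p$, *flexible*. Let $G(v)$ be the probability that the buyer is committed or has value at most $v$. Let $H(\theta)$ be the probability that the seller is committed or has cost at least $\theta$. Define
$$B(y)=\int_q^1\Big[\log\frac{y}{G(v)}\Big]^+dv,\qquad S(y)=\int_0^p\Big[\log\frac{y}{H(\theta)}\Big]^+d\theta ,$$
and write $B=B(1)$ and $S=S(1)$. Let $y_b(t)$ and $y_s(t)$ be the probabilities that the buyer and the seller do not concede in $[0,t]$.

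**Lemma 1.** *Suppose $G(q),H(p)>0$. The war of attrition has an equilibrium, and $(y_b,y_s)$ is unique. There is a finite $T$ such that:*

1. *$B(y_b(t))=S(y_s(t))$ for all $t\geq 0$, and $\max\{y_b(0),y_s(0)\}=1$. From time $T$ on, $y_b=G(q)$ and $y_s=H(p)$.*
2. *Flexible buyers concede in decreasing order of value, and flexible sellers in increasing order of cost. There are no atoms after time zero. If types $v(t)$ and $\theta(t)$ concede at $t\in(0,T)$, then the seller's hazard rate is $\frac{v(t)-q}{q-p}$ and the buyer's is $\frac{p-\theta(t)}{q-p}$.*
3. *$(y_b,y_s)$ is continuous in the posteriors, uniformly in $t$. So is each type's best payoff.*

The indices $B$ and $S$ measure weakness: the player with the larger index concedes with positive probability at time zero. If types are known to be $v$ and $\theta$, the indices are about $(v-q)\log(1/\varepsilon)$ and $(p-\theta)\log(1/\varepsilon)$. Comparing them yields the price $(v+\theta)/2$ of Abreu and Gul (2000). With private information, the indices depend on which types choose each price, including types who do so with vanishing probability.

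### 3.2 Efficient Outcomes

**Theorem 1.** *For all type sets and priors, the Coasean outcome is a limit outcome. Every efficient limit outcome is Coasean.*

The proof is in Appendix B. Call an offer $p>\bar\theta$ a *pooling offer* and an offer $p<\bar\theta$ a *screening offer*. The proof shows that the limit is Coasean whenever type $\underline v$ makes a pooling offer with non-vanishing probability.

After such an offer, the two indices are governed by the toughest types $\underline v$ and $\bar\theta$, and trade is immediate at a price of at least $p^*$. To see why the price cannot be higher, suppose type $\underline v$ deviates to $p^*$. The seller can resist only if he believes that the offer probably comes from higher types. He must then concede fast enough to keep those types indifferent. Type $\underline v$ is less eager to trade than they are, so she gains strictly by waiting and does better than any of them does relative to the equilibrium price.

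**Theorem 2.** *Every limit outcome is Coasean if one of the following holds:*

1. *$V$ is a singleton.*
2. *$f(\bar\theta)\ge 1-d^2/20$. This includes the case in which $\Theta$ is a singleton.*
3. *$2\Delta_s+\Delta_b\le d-3\nu$.*

The proof is in Appendix B. For part 3, note that a screening offer leaves the buyer so much surplus that every seller can obtain a price of about $\underline v-\Delta_s$. The highest type who makes that offer concedes at once and pays at least this much. She could instead secure $\bar p\approx(\bar\theta+\bar v)/2$. Condition (1.1) says exactly that $(\bar\theta+\bar v)/2<\underline v-\Delta_s$.

### 3.3 Inefficient Outcomes

The first counterexample has two types on each side and priors that do not depend on the grid.

**Theorem 3.** *Let $V=\{\underline v,\bar v\}$ and $\Theta=\{\underline\theta,\bar\theta\}$, with $\Delta_b>0$ and $\Delta_s>d$. There are priors, with $g(\underline v)$ as small as desired, such that for every sufficiently small admissible $\nu$ some limit outcome has the following properties.*

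1. *With probability at least $1-\nu$, type $\underline\theta$ trades at time zero at a price within $\nu$ of $(\underline\theta+\underline v)/2$.*
2. *Type $\bar\theta$ demands $\lfloor\bar v\rfloor$, and $\mathbb E[e^{-\tau}\mid\bar\theta]<1/2$.*

The proof is in Appendix C. Both buyer types make a screening offer, and the high-cost seller escalates to just below $\bar v$. Because type $\underline v$ never concedes to that demand, the buyer's index $B$ stays bounded. A little imitation by the low-cost seller then suffices to make the buyer delay. Both $\Delta_b$ and $g(\underline v)$ can be arbitrarily small, so the uniqueness in part 1 of Theorem 2 is not robust.

The second counterexample shows that (1.1) cannot be weakened.

**Theorem 4.** *Let $0<\underline\theta<\bar\theta<\underline v<\bar v<1$ satisfy $2\Delta_s+\Delta_b>d$, and let $V=\{\underline v,\bar v\}$. There are $c>0$ and a three-element set $\Theta\subset[\underline\theta,\bar\theta]$, containing $\bar\theta$, with the following property. For every sufficiently small admissible $\nu$, there are priors under which some limit outcome loses at least $c$ in expected surplus. These priors can be taken arbitrarily close to the point mass on $(\bar v,\min\Theta)$.*

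The proof is in Appendix D. The lowest-cost seller makes a demand that he could not defend if his cost were known. The middle type makes the same demand with a vanishing probability that brings $B$ and $S$ into balance. The buyer then concedes at time zero with a probability strictly between zero and one, and a long war of attrition follows otherwise. In that war the seller concedes at the rate that keeps type $\bar v$ indifferent. This benefits type $\underline v$ enough to keep her from making pooling offers.

The priors in Theorem 4 depend on $\nu$, but the loss $c$ does not. Shrinking the type sets preserves (1.1), so Theorems 2 and 4 give the following.

**Corollary 1.** *Fix nondegenerate intervals $[\underline\theta,\bar\theta]$ and $[\underline v,\bar v]$ in $(0,1)$ with $d>0$. Consider the statement: for all finite type sets in these intervals, all sufficiently fine admissible grids and all priors, every limit outcome is Coasean. It is true if $2\Delta_s+\Delta_b<d$ and false if $2\Delta_s+\Delta_b>d$.*

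## 4 Extension: The Seller Moves First

Suppose the seller names the first price and $M=\max P$ exceeds $\bar v$. The reflection $x\mapsto M-x$ exchanges the two roles and preserves the grid, the gap and admissibility. All four theorems therefore apply with the roles exchanged.

**Corollary 2.** *When the seller moves first, the Coasean outcome, with the same price $p^*$, is a limit outcome and is the only efficient one. It is the only limit outcome if $\Theta$ is a singleton, if $g(\underline v)\geq1-d^2/20$, or if $\Delta_s+2\Delta_b\le d-3\nu$.*

In particular, when only one player has private information, the limit is Coasean even if that player moves first. Pei and Vairo (2022) leave this order of moves open. Corollary 2 settles it for admissible grids, though not for their set of commitment types.

## 5 Concluding Remarks

With two-sided private information, reputation selects a unique efficient price. It guarantees efficiency for all priors only when the gap is large relative to the uncertainty. The second mover's range counts twice as much as the first mover's, so the guarantee is easier to obtain when the player with the wider range moves first.

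**What Remains Open:** I do not describe all inefficient limits for a given prior. Corollary 1 omits the boundary $2\Delta_s+\Delta_b=d$. When (1.1) fails but $\Delta_s\le d$, my counterexample uses priors that vary with the grid, and I do not prove that one prior works for all fine grids. Overlapping supports, correlated types and non-stationary commitment types are outside the analysis.

## Appendix A. Lemmas on Concessions and Escalation

**Proof of Lemma 1.** A type who is not flexible loses from conceding and never does so. If at most one player has flexible types in the posterior's support, those types concede at time zero and $T=0$. Suppose both players have them. The next four steps are standard (Abreu and Gul 2000).

1. The opponent never concedes with positive probability, so the conditional probability of a future concession tends to zero over time. For large $t$, every flexible type prefers conceding at $t$ to waiting until $t+1$ or beyond. Each player thus has a finite last concession time. Waiting past the opponent's last time is costly, so the two times coincide. Call this time $T$.
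2. If the opponent has an atom at $t$, a player does not concede at $t$ or just before it. Hence $T>0$, and at most one player has an atom at zero.
3. If the opponent does not concede in $(t,t')$, a player does not concede in $(t,t']$, by discounting and step 2. Steps 2 and 3 exclude atoms after time zero, so payoffs are continuous in the concession time on $(0,\infty)$.
4. Suppose the opponent does not concede in $(t,t')$, while $t'$ is in the opponent's support. Each flexible type of the player strictly prefers the middle of this interval to all times near $t'$. By step 3, the opponent does not concede near $t'$ either, a contradiction. So both supports equal $[0,T]$.

The buyer's payoff from conceding at $t$ is $v$ times the discounted probability of trade, minus a term independent of $v$. That probability is strictly decreasing in $t$, so higher values concede earlier. Symmetrically, lower costs concede earlier. Thus $(0,T)$ splits into finitely many intervals, on each of which one type of each player concedes and is indifferent. Indifference gives the hazard rates in part 2.

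The derivative of $B(y)$ with respect to $\log y$ is $v(t)-q$ at $y=y_b(t)$. That of $S(y)$ is $p-\theta(t)$ at $y=y_s(t)$. So $B(y_b(t))$ and $S(y_s(t))$ both fall at rate $(v(t)-q)(p-\theta(t))/(q-p)$, and both vanish at $T$. Call their common value $K(t)$. Step 2 gives $K(0)=\min\{B,S\}$, which determines $K$, $y_b$ and $y_s$.

Conversely, let $u_b(t,v)$ and $u_s(t,\theta)$ be the payoffs from conceding just after $t$ against this profile. On $(0,T)$,
$$\partial_t u_b=e^{-t}y_s(t)\,(v(t)-v),\qquad \partial_t u_s=e^{-t}y_b(t)\,(\theta-\theta(t)). \tag{A.1}$$
Each flexible type's payoff therefore peaks at the times assigned to that type, so the profile is an equilibrium.

Finally, $B(y)$ is jointly continuous in $y$ and the posterior. Above $G(q)$, its slope in $\log y$ is bounded away from zero. Its inverse is therefore jointly continuous, and the same holds for $S$. The time $K$ takes to fall to a given level is the integral of a bounded step function, which converges almost everywhere when the posteriors converge. Hence $K$, $y_b$ and $y_s$ converge uniformly, and so do $u_b$ and $u_s$. ∎

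In any equilibrium of the full game, play after every $(p,q)$ follows Lemma 1, because commitment types reach that history. It remains to study offers and demands.

**Conventions.** Fix a sequence $\varepsilon\to0$ and let $L=\log(1/\varepsilon)$. Pass to a subsequence along which all bounded quantities converge and the supports of offers and demands are constant. Comparisons of payoffs refer to limits, unless stated for every $\varepsilon$. A player *concedes at once* if his or her $y(0)$ tends to zero. Concession at time $0+$ means the limit of conceding just after zero.

Let $W(v\mid p)$ be type $v$'s best payoff from offering $p$, and let $U(\theta)$ be type $\theta$'s best payoff after that offer. Let $A(q)$ be the discounted probability that the buyer concedes to $q$ if the seller never does. Type $\theta$ can thus secure $A(q)(q-\theta)$.

The *standing price* $\pi$ equals $p$ if the seller accepts or concedes at time zero, and equals his demand otherwise. I use three facts repeatedly.

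**(F1)** If $v>p$ and no rational type above $v$ offers $p$, then $W(v\mid p)=\mathbb E[(v-\pi)^+]$. This follows from (A.1), since conceding at $0+$ is optimal after every $q<v$.

**(F2)** If a best-responding type $\theta<x$ can obtain the grid price $x$ at once, then $\pi\ge x$ for that type when $\varepsilon$ is small. Any choice with $\pi<x$ gives him at most $(x-\nu-\theta)^+$.

**(F3)** If $w$ is the lowest rational type who offers $p$, and she does so with probability at least $L^{-2}$, then $B=(w-q)^+L+o(L)$. If $\theta$ is the highest rational type who demands $q$, and he does so with probability at least $L^{-2}$, then $S=(p-\theta)^+L+o(L)$. In all cases, $S\le(p-\underline\theta)^+(L+O(1))$. These follow from the definitions and Bayes' rule. Admissibility ensures that $w-q\ne p-\theta$.

**Lemma 2.**

(a) *$y_b(0)\le e^{S-B}$ and $y_s(0)\le e^{B-S}$.*

(b) *$K(t)\ge K(0)-t/\nu$ and $K(0)\ge B+\log y_b(0)$. For $t<T$,*
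$$K(t)\le\min\{v(t)-q,\;p-\theta(t)\}\,(L+O(1)).$$

(c) *Suppose that after $p$ the probability that the buyer is committed vanishes, the seller best responds, and there is no delay in the limit. Then all trade after $p$ occurs at a single price in the limit.*

*Proof.* We have $B-B(y)\le\log(1/y)$, and likewise for $S$. This gives (a) and the bound on $K(0)$. The rate at which $K$ falls is at most $1/\nu$. The integrand of $B(y_b(t))$ vanishes above $v(t)$ and is at most $L+O(1)$ below it. The same reasoning applies to $S$, which proves (b).

For (c), take a demand made with non-vanishing probability. Hazard rates are bounded, so the absence of delay requires $y_b(0)y_s(0)\to0$. One factor equals one, so one player concedes at once. Every action that the seller takes with non-vanishing probability thus yields a fixed price at once, and any seller type can obtain that price. Optimality makes these prices equal. ∎

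By (a), if $S-B\to\infty$, then any type whose posterior probability does not vanish concedes at time zero with positive probability. His payoff from that demand is $p-\theta$.

**Lemma 3 (Escalation).** *Suppose the seller best responds to $p$.*

(a) *For every $\varepsilon$ and $q$, either no flexible seller demands $q$ and $A(q)=1-G(q)$, or the highest flexible type $\theta$ who demands $q$ satisfies*
$$U(\theta)=A(q)(q-\theta)+e^{-T}G(q)(p-\theta).$$

(b) *Let $p<\bar\theta$ and $w\in V$, and suppose $G(v)\to0$ for all $v<w$. Then either* (E1) *type $\bar\theta$ demands more than $w$ with probability tending to one, or* (E2) *every seller type can obtain $\lfloor w\rfloor$ at once, so that $\pi\geq\lfloor w\rfloor$ for every rational seller.*

(c) *If $p<\bar\theta$ and the posterior tends to the point mass on rational type $w$, then $W(w\mid p)\le\nu$.*

*Proof.* (a) If no flexible seller is present, all flexible buyers concede at time zero. Otherwise, conceding at $T$ is optimal for the highest flexible seller.

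(b) Type $\bar\theta$ never accepts or concedes. Suppose he demands some $q<w$ with non-vanishing probability. Then $S$ is bounded and $B\to\infty$, so the buyer concedes at once. Hence $U(\theta)\ge q-\theta$ for all $\theta$, with equality for $\bar\theta$. Let $q'=\lfloor w\rfloor$. If $q<q'$, then part (a) and $G(q')\to0$ give
$$A(q')\ge\min\Big\{1,\ \min_{\theta<p}\frac{q-\theta}{q'-\theta}\Big\}>\frac{q-\bar\theta}{q'-\bar\theta}.$$
Type $\bar\theta$ would then prefer $q'$. So $q=q'$, and (E2) follows from (F2).

(c) A demand above $w$ gives type $\theta$ at most $(p-\theta)^+$. Since $U(\theta)\ge p-\theta$, part (a) implies $A(\lfloor w\rfloor)>0$ in the limit, so $U(\bar\theta)>0$. This excludes (E1). By (E2), every rational seller demands exactly $\lfloor w\rfloor$. After that demand, $y_b(0)\to0$ and $G(w)\to1$, so no type above $w$ concedes after time zero. By (A.1), type $w$ optimally concedes at $0+$ and receives $w-\lfloor w\rfloor<\nu$. ∎

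## Appendix B. Proofs of Theorems 1 and 2

In Lemmas 4–6 the seller best responds to every offer. A demand $q$ *survives* if the probability that the seller demands $q$ and does not concede at time zero has a positive limit.

**Lemma 4.** *Let $p>\bar\theta$ and suppose $q$ survives. For each fixed $t$ and small $\varepsilon$, we have $T>t$ and $v(s)-q>p-\bar\theta$ for $s\in(0,t)$. Consequently,*
$$W(v\mid\bar p)\ge v-\bar p\ \text{ for all } v,\qquad W(\underline v\mid p^*)>d^2/10 .$$

*Proof.* On $(\bar\theta,p]$, the function $H$ equals the posterior probability of commitment. Survival therefore gives $K(0)=S(y_s(0))\ge(p-\bar\theta)L-O(1)$. The first claim follows from Lemma 2(b) and admissibility.

Since $2\bar p+\nu>\bar\theta+\bar v$, no demand survives after $\bar p$. This gives the first payoff bound.

After $p^*$ and any surviving demand, the seller's hazard rate is at least $p^*-\bar\theta$ on an arbitrarily long initial interval. His discounted probability of conceding is therefore at least $(p^*-\bar\theta)/2$. By never conceding, type $\underline v$ obtains at least $(\underline v-p^*)(p^*-\bar\theta)/2\ge(d^2-\nu^2)/8>d^2/10$. ∎

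**Lemma 5.** *Let $p>\bar\theta$, and let $w$ be the lowest rational type who offers $p$. Suppose she does so with probability at least $1/L$ and her posterior probability does not vanish. Then in the limit, trade after $p$ is immediate at the price $x=\max\{p,\lfloor\bar\theta+w-p\rfloor\}$.*

*Proof.* Take an action that $\bar\theta$ uses with non-vanishing probability. If it is a demand $q$, then by (F3) either the seller concedes at once, or $q\le x$ and the buyer concedes at once. So there is a price $x'\in[p,x]$ that every type can obtain at once, and $U(\bar\theta)=x'-\bar\theta$.

Type $\bar\theta$ can imitate any $\theta$. Hence $U(\theta)=x'-\theta$, and type $\theta$'s discounted probability of trade tends to one. By Lemma 2(c), all trade occurs at $x'$.

Suppose $x'<x$, and consider the demand $x$. The buyer does not concede to it at once. By Lemma 2(b), $K(t)\ge(w-x)L-o(L)$ for $t\le1$. Since $w-x>p-\bar\theta$, the same lemma gives $\theta(t)<\bar\theta$ on $(0,1)$. The type who concedes just after time zero finds it optimal to demand $x$ and concede at $0+$, so this plan has expected price $x'$. Type $\bar\theta$ obtains $x'-\bar\theta$ from the same plan. By (A.1), he obtains strictly more by waiting until time 1, a contradiction. ∎

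The price $x$ in Lemma 5 exceeds $(\bar\theta+w-\nu)/2$. It is therefore at least $p^*$ when $w=\underline v$, and at least $\bar p$ when $w=\bar v$.

**Lemma 6.** *Suppose that, for every $\varepsilon$, type $\underline v$ best responds and every offer made by any type is at least as good for her as every pooling offer. If $\underline v$ makes some pooling offer with non-vanishing probability, then the limit outcome is Coasean and each screening offer is made with probability $O(\varepsilon)$.*

*Proof.* By Lemma 5, that offer leads to immediate trade at some $x\ge p^*$, which every type can obtain. Since $\underline v$ can imitate $v$, every offer $p$ satisfies $W(v\mid p)\le W(\underline v\mid p)+v-\underline v\le v-x$. So each type $v$ receives $v-x$ from every offer she makes.

**Step 1: $x=p^*$.** Suppose $x>p^*$. Since $W(\underline v\mid p^*)<\underline v-p^*$, some demand $q$ survives after $p^*$. By Lemma 4, some rational type offers $p^*$, and the highest such type $v$ exceeds every surviving demand. By (F1), $\mathbb E[\pi]=x$.

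Type $\underline v$ thus obtains $\underline v-x$ by offering $p^*$ and always conceding at $0+$. After $q$, Lemma 4 gives $v(s)>2p^*+\nu-\bar\theta>\underline v$ on $(0,1)$. By (A.1), waiting until time 1 after $q$ raises her payoff by a non-vanishing amount, a contradiction.

**Step 2: screening offers.** Suppose the posterior probability of commitment vanishes after some $p<\bar\theta$. Let $v$ be the highest type who offers $p$, so that $W(v\mid p)=v-p^*$. Lemma 3(c) excludes $v=\underline v$. Apply Lemma 3(b) with $w=\underline v$. Under (E2), fact (F1) gives $W(v\mid p)\le v-\lfloor\underline v\rfloor<v-p^*$, a contradiction.

Under (E1), take a demand $q>\underline v$ that $\bar\theta$ makes with non-vanishing probability. The probability $H(p)$ that the seller never concedes to end the war after $q$ has a limit $\kappa>0$. For every $t\in[0,\infty]$,
$$u_b(t,v)-u_b(t,\underline v)\le(v-\underline v)(1-\kappa+\kappa e^{-t}),\qquad u_b(\infty,\underline v)-u_b(t,\underline v)\ge\kappa e^{-t}(q-\underline v).$$
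After $q$, the two types' best payoffs therefore differ by at most $v-\underline v-\kappa\min\{v-\underline v,\,q-\underline v\}$. After any other action, they differ by at most $v-\underline v$. Hence $W(v\mid p)<W(\underline v\mid p)+v-\underline v\le v-p^*$, a contradiction. So screening offers have probability $O(\varepsilon)$.

**Step 3: the outcome.** Type $\underline v$ trades at once, by Lemma 5. If a higher type's discounted probability of trade had a limit below one, type $\underline v$ would gain by imitating her. So there is no delay. By Lemma 2(c), each offer made with non-vanishing probability leads to a single price. The buyer's payoff shows that this price is $p^*$. ∎

**Capped equilibria.** Impose upper bounds, or *caps*, on the probabilities with which some types take some actions. Each type keeps at least one uncapped action, and her or his caps sum to less than one. By Lemma 1, payoffs are continuous in the offer and demand probabilities. Kakutani's theorem thus gives a profile in which every type optimizes subject to the caps.

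In such a *capped equilibrium*, every action in use is at least as good as every uncapped action. A capped action that is strictly better than all uncapped ones is played with exactly the capped probability. In that case I say that the cap *binds*. If no cap binds, the profile is an equilibrium.

**Proof of Theorem 1.** For each type above $\underline v$, cap every screening offer at $\sqrt\varepsilon$. If $\underline v$ made a screening offer with non-vanishing probability, the posterior would tend to the point mass on $\underline v$. She would then get at most $\nu$ by Lemma 3(c), contradicting Lemma 4. So Lemma 6 applies. The limit is Coasean, and screening offers have probability $O(\varepsilon)$, so no cap binds for small $\varepsilon$. This proves the first claim.

Now take equilibria with an efficient limit. Suppose $\underline v$ makes a screening offer with non-vanishing probability, and apply Lemma 3(b) with $w=\underline v$. Under (E1), types $\underline v$ and $\bar\theta$ would never trade. So (E2) holds and, by Lemma 2(c), the price is at least $\lfloor\underline v\rfloor$. This contradicts Lemma 4. Hence $\underline v$ makes a pooling offer with non-vanishing probability, and Lemma 6 applies. ∎

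**Proof of Theorem 2.** By Lemma 6, it suffices to rule out that $\underline v$ makes a screening offer $p$ with non-vanishing probability. Suppose she does.

In case 1, Lemma 3(c) gives her at most $\nu$, contradicting Lemma 4.

In case 2, Lemma 3(b) shows that $\bar\theta$ demands at least $\lfloor\underline v\rfloor$ with probability tending to one, and he never concedes. Her payoff is at most $\nu+1-f(\bar\theta)<d^2/10$, again contradicting Lemma 4.

In case 3, let $q=\lfloor\underline v-\Delta_s\rfloor$. The hypothesis gives $q>\bar p$. Also $\underline v-q>(p-\underline\theta)^+$, so by (F3) the buyer concedes to $q$ at once. By (F1) and (F2), the highest type $v$ who offers $p$ gets at most $v-q<v-\bar p$. This contradicts Lemma 4. ∎

## Appendix C. Proof of Theorem 3

In this appendix and the next, $V=\{\underline v,\bar v\}$. Let
$$\gamma=g(\underline v),\qquad \bar q=\lfloor\bar v\rfloor,\qquad \delta=\bar v-\bar q,\qquad \rho(p)=\frac{\underline v-p}{\bar v-p}.$$
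Take $\nu$ small enough that $\bar q>\underline v$. For $p<\underline v$, the function $\rho$ is strictly decreasing, and every price $x\ge p$ satisfies
$$\underline v-x=\rho(p)(\bar v-x)-(1-\rho(p))(x-p). \tag{C.1}$$
Hence $W(\underline v\mid p)\le\rho(p)W(\bar v\mid p)$. The same inequality holds conditional on any action of the seller.

Both constructions have the buyer make one screening offer $p^o$, which is left uncapped. Cap type $\bar v$'s other offers at $1/L$. Cap type $\underline v$'s other screening offers at $L^{-2}$, and her pooling offers at zero. The posterior after $p^o$ then tends to the prior.

**Lemma 7.** *Suppose that, under these caps, the buyer optimizes and the seller best responds to every offer. Let $\underline u=W(\underline v\mid p^o)$ and $\bar u=W(\bar v\mid p^o)$. Suppose also that:*

(i) *$\bar u>\bar v-\bar p$, $\ \underline u>\nu$, and $\underline u>\rho(\bar\theta)\bar u$.*

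(ii) *No screening offer $p\ne p^o$ is made by $\underline v$ with probability $L^{-2}$ and by $\bar v$ with positive probability, while $W(\bar v\mid p)=\bar u$ and $W(\underline v\mid p)\ge\underline u$.*

*Then no cap binds for small $\varepsilon$.*

*Proof.* If a cap of $\bar v$ binds, the posterior after that offer tends to the point mass on $\bar v$. She gets at most $\nu$ from a screening offer, by Lemma 3(c), and at most $\bar v-\bar p$ from a pooling offer, by Lemma 5. Both are below $\bar u$. So type $\bar v$ best responds.

By (C.1), a pooling offer then gives $\underline v$ at most $\rho(\bar\theta)\bar u<\underline u$. Suppose her cap binds at a screening offer. If $\bar v$ never makes that offer, Lemma 3(c) gives $\underline v$ at most $\nu<\underline u$. If $\bar v$ does make it, (ii) is violated. ∎

The next lemma adapts Lemma 1 of Pei and Vairo (2022) and holds for every $\varepsilon$.

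**Lemma 8.** *Let $\Theta=\{\underline\theta,\bar\theta\}$ and $p<\bar\theta$. Suppose $\bar v$ offers $p$ with positive probability and the seller best responds. Then $\bar\theta$ demands no price above $\underline v$ other than $\bar q$.*

*Proof.* The demand $\bar q$ gives him a positive payoff, and higher demands give zero. Take $q\in(\underline v,\bar q)$, so that $G(q)=G(\bar q)<1$. If no flexible type demands $\bar q$, then $A(\bar q)=1-G(\bar q)\ge A(q)$, and $\bar q$ is strictly better.

Otherwise $\underline\theta$ is flexible and demands $\bar q$. His best payoff from $q'\in\{q,\bar q\}$ is
$$p-\underline\theta+(1-y_b(0))(q'-p)=A(q')(q'-\underline\theta)+e^{-T(q')}G(\bar q)(p-\underline\theta).$$
If he does not demand $q$, then $T(q)=0$. If he does, indifference makes $y_b(0)$ weakly larger after $\bar q$, where the buyer's hazard rate is also lower. In both cases $T(\bar q)\ge T(q)$. The optimality of $\bar q$ then gives $A(\bar q)(\bar q-\underline\theta)\ge A(q)(q-\underline\theta)>0$. Since $(q'-\bar\theta)/(q'-\underline\theta)$ is strictly increasing in $q'$, type $\bar\theta$ strictly prefers $\bar q$. ∎

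**Step 1: parameters.** Let $p_1=(\underline\theta+\underline v)/2$, which is below $\bar\theta$ because $\Delta_s>d$. Let $\ell=p_1-\underline\theta$. Choose $\gamma$ small enough that
$$(\ell-\gamma)\frac{\bar v-\bar\theta}{\bar v-\underline\theta}>\ell\,\frac{\underline v-\bar\theta}{\underline v-\underline\theta}. \tag{C.2}$$
Then choose $\phi=f(\bar\theta)<1/2$ small enough that $\phi\log(1/\gamma)<(1-\phi)\ell$ and $(1-\phi)(\bar v-p_1)>\Delta_b$. Take $\nu$ small.

Let $p^o=\lfloor p_1\rfloor$, and let $x\in\{p^o,p^o+\nu\}$ be the grid price nearest to $p_1$. Then $x=\lfloor\underline\theta+\underline v-p^o\rfloor$. Take capped equilibria with the buyer's caps above and no caps on the seller.

**Step 2: play after $p^o$.** A demand below $\underline v$ gives $\bar\theta$ at most $U(\underline\theta)\frac{\underline v-\bar\theta}{\underline v-\underline\theta}$. By Lemma 3(a), the demand $\bar q$ gives him at least $(U(\underline\theta)-\gamma)\frac{\bar q-\bar\theta}{\bar q-\underline\theta}$. Since $U(\underline\theta)\geq\ell-\nu$, inequality (C.2) and Lemma 8 show that he demands $\bar q$ with probability one.

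By (F3), type $\underline\theta$ can obtain $x$ at once. Also by (F3), any action other than $\bar q$ that he takes with non-vanishing probability leads to immediate trade at a price of at most $x$.

Let $m$ be the limit probability that the seller has cost $\underline\theta$, demands $\bar q$, and does not concede at time zero. By Lemma 1,
$$(p^o-\underline\theta)\log(1+m/\phi)=\delta\log(y_b(0)/\gamma).$$
Since $\delta<\nu$, the choice of $\phi$ gives $m<(1-\phi)\nu$ for small $\nu$. Hence $U(\underline\theta)=x-\underline\theta$, and trade is immediate at $x$ with probability $1-\phi-m$. Moreover $m>0$. Otherwise $y_b(0)=\gamma$, and $\underline\theta$ would gain by demanding $\bar q$.

By (F1),
$$\bar u=(1-\phi-m)(\bar v-x)+(\phi+m)\delta .$$
After an offer $p$ and the demand $\bar q$, the seller concedes at rate $\delta/(\bar q-p)$. Reducing his mass from $\phi+m$ to $\phi$ takes time
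$$T(p,m)=\frac{\bar q-p}{\delta}\log(1+m/\phi).$$
Integrating, these concessions contribute $\rho(p)\,\delta\,[\phi+m-\phi e^{-T(p,m)}]$ to type $\underline v$'s payoff. Therefore
$$\underline u\ge\rho(x)\big[\bar u-\delta\phi e^{-T(p^o,m)}\big],\quad\text{with strict inequality if } p^o<x. \tag{C.3}$$
As $\nu\to0$, we have $\bar u\to(1-\phi)(\bar v-p_1)$ and $\underline u/\bar u\to\rho(p_1)>\rho(\bar\theta)$. Condition (i) of Lemma 7 follows, and so does $\bar u>\bar v-\lfloor\underline v\rfloor$.

**Step 3: other screening offers.** Suppose $p$ violates condition (ii), and apply Lemma 3(b) with $w=\underline v$. Case (E2) would give $W(\bar v\mid p)\le\bar v-\lfloor\underline v\rfloor<\bar u$. So (E1) holds, and by Lemma 8 type $\bar\theta$ demands $\bar q$ with probability tending to one.

Suppose $p\ne x$. Then $\pi\ge x+\nu$ for type $\underline\theta$. This is immediate if $p>x$. If $p<p^o$, then $\underline v-(x+\nu)>(p-\underline\theta)^+$, so it follows from (F3) and (F2). Hence
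$$W(\bar v\mid p)\le(1-\phi)(\bar v-x-\nu)+\phi\delta<\bar u,$$
where the last inequality uses $m<(1-\phi)\nu$. This is a contradiction.

The remaining case is $p=x>p^o$. Let $m'$ be the analogue of $m$ after $p$. Then $\bar u=W(\bar v\mid p)\le(1-\phi-m')(\bar v-x)+(\phi+m')\delta$, so $m'\le m$. Hence $T(x,m')\le T(p^o,m)$. Use the formula in Step 2 for the concessions after $\bar q$, and (C.1) for the rest. Together with (C.3), this gives
$$W(\underline v\mid p)\le\rho(x)\big[\bar u-\delta\phi e^{-T(x,m')}\big]<\underline u ,$$
a contradiction.

By Lemma 7, the profiles are equilibria for small $\varepsilon$. Part 1 of the theorem follows from $m<(1-\phi)\nu$. Part 2 follows from $A(\bar q)\le U(\underline\theta)/(\bar q-\underline\theta)$, which tends to $\ell/(\bar v-\underline\theta)<1/2$ as $\nu\to0$. ∎

## Appendix D. Proof of Theorem 4

**Step 1: parameters.** Choose $\sigma\le\Delta_s$ with $0<\sigma<d$ and $2\sigma+\Delta_b>d$. Choose $h>0$ with
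$$2h<\min\{\sigma,\,d-\sigma\},\qquad 2(\sigma-h)+\Delta_b>d .$$
Let $\theta_1=\bar\theta-\sigma$, $\theta_2=\theta_1+h$ and $\theta_3=\bar\theta$, with probabilities $f_1,f_2,f_3$. Define
$$p^o=\lfloor\bar\theta\rfloor,\qquad a=\lfloor\theta_1+\underline v-p^o\rfloor,\qquad b=\lfloor\theta_2+\underline v-p^o\rfloor .$$
As $\nu\to0$, we have $a\to\theta_1+d$ and $b\to\theta_2+d$. For small $\nu$, therefore,
$$\bar\theta<a<b<\bar p,\qquad \tfrac h2<b-a<\min\{a-p^o,\ p^o-\theta_2,\ \underline v-b\}. \tag{D.1}$$
Fix such a $\nu$. For $A\in[A_0,1]$, where $A_0=(p^o-\theta_1)/(b-\theta_1)$, define
$$\lambda=\frac{p^o-\theta_1}{\bar q-p^o},\qquad y(A)=\frac{\bar q-\theta_1-A(b-\theta_1)}{\bar q-p^o},\qquad Y(A)=\Big[\Big(A\,\frac{\bar q-b}{\bar q-p^o}\Big)^{\lambda}y(A)\Big]^{\frac1{1+\lambda}} .$$
The function $y$ is decreasing, with $y(A_0)=1$. The derivative of $\log Y$ has the sign of $(p^o-\theta_1)/A-(b-\theta_1)/y(A)$, which is negative for $A>A_0$. Also $Y(A)<y(A)$ for $A<1$, and $Y(1)=y(1)$.

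Define $A^*$ by $A^*(b-\theta_1)=b-\theta_1-h/2$, and let $y^*=Y(A^*)$. Then $A_0<A^*<1$ and $y(1)<y^*<y(A^*)<1$.

Take $\gamma<y^*$ and $\phi=f_2+f_3$, both small given $\nu$. Choose the ratio $f_2/f_3$ so that
$$(p^o-\theta_2)\log(1+f_2/f_3)=\delta\log(y^*/\gamma). \tag{D.2}$$

**Claim.** *Let $p\in(\theta_2,\bar\theta)$ be offered by $\underline v$ with probability at least $L^{-2}$, and let $\bar\theta<q\le\lfloor\theta_2+\underline v-p\rfloor$. Then each type $\theta$'s best payoff from demanding $q$ is $A(q)(q-\theta)$. Moreover, either $A(q)=1$ or $\theta_1$ demands $q$ with positive probability.*

If the buyer concedes at once, the Claim is clear. Otherwise, Lemma 2(b) and $\underline v-q>p-\theta_2$ give $\theta(t)=\theta_1$ on an arbitrarily long initial interval. By (A.1), every type is willing to wait throughout this interval, which proves the Claim.

**Step 2: the fixed point.** Impose the buyer's caps from Appendix C. The seller is unrestricted after every $p\neq p^o$. After $p^o$, restrict him as follows.

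- For $\theta_1$, the demand $b$ is uncapped, $\bar q$ is capped at $1/2$, and every other demand above $a$ is capped at $1/L$.
- For $\theta_2$, the demand $\bar q$ is uncapped, and every other demand $q\ge b$ is capped at $1/L$.
- Type $\theta_3$ demands $\bar q$.
- All remaining actions are capped at zero.

I make one change to the best-response correspondence. Let $D$ be $\theta_2$'s payoff from $b$ minus his payoff from $\bar q$. His probability $z\in[0,1/L]$ of demanding $b$ is chosen to *minimize* $zD$. Kakutani's theorem still gives a fixed point.

**Step 3: the demands $b$ and $\bar q$.** Let $A$ be the limit of $A(b)$. By the Claim, type $\theta_i$ gets $A(b-\theta_i)$ from $b$, and hence $A\ge A_0$.

Let $m$ be the limit probability that $\theta_1$ demands $\bar q$, and let $y_0$ be the limit of $y_b(0)$ after $\bar q$. By Lemma 1 and (D.2),
$$y_0=\min\big\{1,\ y^*(1+mf_1/\phi)^{(p^o-\theta_1)/\delta}\big\},$$
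and $\theta_2$ starts to concede when $y_b$ reaches $y^*$. For small $\phi$, $m=1/2$ implies $y_0=1$. Type $\theta_1$ gets $\bar q-\theta_1-y_0(\bar q-p^o)$ from $\bar q$, which equals his payoff from $b$ exactly when $y_0=y(A)$. His optimality therefore gives $y_0=\max\{y^*,y(A)\}$.

I claim that the limit of $D$ has the sign of $A-A^*$. If $y(A)\le y^*$, then $A>A^*$, and $\theta_2$ is willing to concede at $0+$ after $\bar q$. Thus
$$D=h(1-A)+(y^*-y(A))(\bar q-p^o)>0 .$$
If $y(A)>y^*$, the buyer concedes at rate $\lambda$ until the time $t$ at which $y(A)e^{-\lambda t}=y^*$. Conceding at $t$ is optimal for both $\theta_1$ and $\theta_2$. It gives the discounted probability of trade
$$X=\frac{A(b-\theta_1)+(\bar q-p^o)\,y^*\,(y^*/y(A))^{1/\lambda}}{\bar q-\theta_1}.$$
Type $\theta_2$'s payoff from $\bar q$ is $A(b-\theta_1)-hX$, so $D=h(X-A)$. This has the sign of $y^*-Y(A)$, which is the sign of $A-A^*$.

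Suppose $z=0$ along the sequence. Since $b>a$, fact (F3) shows that the seller concedes at once after $b$. Then $A=A_0$ and $D<0$, so $z=0$ does not minimize $zD$. Suppose instead that $z=1/L$. By (F3), the buyer concedes at once. Then $A=1$ and $D>0$, so $z=1/L$ does not minimize $zD$.

Hence $z$ is interior and $D=0$ for all small $\varepsilon$. It follows that $A=A^*$ and $y_0=y(A^*)<1$. In particular $m=O(\phi)$, and the cap $1/2$ does not bind.

**Step 4: the seller best responds to $p^o$.** For $i=1,2$, type $\theta_i$ receives $A^*(b-\theta_i)$, which exceeds $a-\theta_i$ by (D.1). So he does not want to accept or to demand $q\le a$.

Suppose a cap $1/L$ binds at some $q\notin\{b,\bar q\}$. If $a<q<b$, only $\theta_1$ demands $q$, and $S=(p^o-\theta_1)L+o(L)$. If $q>b$, type $\theta_3$ is absent, and $S\ge(p^o-\theta_2)L-o(L)$. In both cases $S-B\to\infty$. The type whose cap binds then gets only $p^o-\theta_i$, a contradiction.

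For $a<q<b$, we now know that $A(q)(q-\theta_1)\le A^*(b-\theta_1)$. By the Claim, $\theta_2$ gets $A(q)(q-\theta_2)<A^*(b-\theta_2)$ from such a demand. So $\theta_1$ and $\theta_2$ best respond.

Type $\theta_3$ gets at most $U(\theta_2)\frac{(q-\theta_3)^+}{q-\theta_2}$ from any $q<\bar q$, and zero from any $q>\bar q$. By the identity in Lemma 3(a), he gets at least $(U(\theta_2)-\gamma)\frac{\bar q-\theta_3}{\bar q-\theta_2}$ from $\bar q$. For small $\gamma$, the demand $\bar q$ is strictly best.

**Step 5: the buyer's payoffs.** Write $\eta$ for any term that tends to zero as $(\gamma,\phi)\to0$ with $\nu$ fixed. The seller demands $b$ with probability $1-\eta$. Type $\theta_1$'s payoff shows that $y_b(0)=h/(2(b-p^o))\in(0,1)$ after $b$, so the seller does not concede at time zero. By (F1), $\bar u=\bar v-b+\eta$.

After $b$, type $\bar v$ keeps conceding until $y_b$ reaches $\gamma$. This takes arbitrarily long as $\gamma\to0$. Meanwhile the seller concedes at rate $(\bar v-b)/(b-p^o)$. By waiting, type $\underline v$ obtains $\rho(p^o)(\bar v-b)+\eta$, and by (C.1) she cannot obtain more. So
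$$\underline u=\rho(p^o)(\bar v-b)+\eta .$$
Since $b<\bar p$ and $p^o<\bar\theta$, condition (i) of Lemma 7 holds.

**Step 6: other screening offers.** Suppose $p=p^o-k$, with $k\ge\nu$, violates condition (ii). Let $a'=a+k$ and $b'=b+k$.

If $k>b-a$, then $b+\nu\le a'$, and by (F3) the buyer concedes to $b+\nu$ at once. By (F1) and (F2), $W(\bar v\mid p)\le\bar v-b-\nu<\bar u$, a contradiction. So $k\le b-a$, and (D.1) gives $p>\theta_2$ and $b'<\underline v$.

After the demand $a'$, the difference $B-S$ is at least a positive multiple of $L$. So $y_b(0)$ is at most a positive power of $\varepsilon$, which is eventually below $G(\underline v)$. Only type $\underline v$ concedes after time zero, and each type $v$'s best payoff after $a'$ is $v-a'$. By (F2), $\pi\ge a'$ for every rational seller.

Next, $\theta_1$ makes no demand $q\in(a',b')$ with non-vanishing probability. Suppose he does. Some higher type $\theta$ must also demand $q$, since otherwise (F3) would make $\theta_1$ concede at time zero. By the Claim,
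$$A(b')(b'-\theta_1)\ge A(q)(q-\theta_1)>0 .$$
Hence $A(b')(b'-\theta)>A(q)(q-\theta)$, and type $\theta$ strictly prefers $b'$, a contradiction.

Let $s$ be the limit probability of the demand $a'$. By (F1),
$$\bar u\le s(\bar v-a')+(1-s)(\bar v-b')+\phi ,$$
so $s(b-a)\ge k+\eta$. By (C.1),
$$W(\underline v\mid p)\le\rho(p)\bar u-s(1-\rho(p))(a'-p).$$
Since $\rho(p)-\rho(p^o)=(1-\rho(p))\,k/(\bar v-p^o)$, it follows that
$$W(\underline v\mid p)-\underline u\le(1-\rho(p))\,k\Big[\frac{\bar v-b}{\bar v-p^o}-\frac{a'-p}{b-a}\Big]+\eta .$$
The first ratio is below one, and the second is above one by (D.1). There are finitely many values of $k$, so the right side is negative for all of them when $\gamma$ and $\phi$ are small. This contradicts $W(\underline v\mid p)\ge\underline u$.

By Lemma 7, the fixed points are equilibria for small $\varepsilon$. Their limiting expected surplus is $(\bar v-b)+A^*(b-\theta_1)+\eta=\bar v-\theta_1-h/2+\eta$. The efficient surplus is $\bar v-\theta_1+\eta$. The theorem holds with $c=h/3$. ∎
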